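\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\CFK}{CFK}
\DeclareMathOperator{\CF}{CF}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\HFKhat}{\widehat{\mathrm{HFK}}}

\begin{document}
\title{Truncated Concordance Invariants of Thin Knots: A Proof by Gradings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Truong's formula for the concordance invariants $\nu_n(K)$ of a homologically thin knot. The proof uses the gradings of the knot Floer complex and does not decompose the complex into staircases and squares.
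\end{abstract}
\maketitle

\section{Introduction}

Truong \cite{Truong} used truncated Heegaard Floer homology to interpolate between the invariant $\nu$ of Ozsv\'ath and Szab\'o \cite{OSrational} and the invariant $\nu^+$ of Hom and Wu \cite{HomWu}. Her integers $\nu_n(K)$, $n\in\Z$, satisfy:
\begin{itemize}
\item They depend only on the concordance class of $K$, and are at most $g_4(K)$.
\item They are nondecreasing in $n$, with $\nu_0=\tau$, $\nu_1=\nu$, and $\nu_n=\nu^+$ for $n\gg0$.
\item They change under mirroring by the rule $\nu_n(-K)=-\nu_{-n}(K)$.
\end{itemize}

Call $K$ \emph{homologically thin} if the difference $A-M$ of the Alexander and Maslov gradings is constant on $\HFKhat(K)$. Our main purpose is to give a simpler proof of the following theorem.

\begin{theorem}[Truong]\label{thm:thin}
Suppose that $K$ is homologically thin, and write $\tau=\tau(K)$.
\begin{enumerate}
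\item[(i)] When $\tau=0$, every $\nu_n(K)$ vanishes.
\item[(ii)] When $\tau>0$,
\[
\nu_n(K)=\begin{cases}
0, & n\le -(\tau+1)/2,\\
\tau+2n+1, & -\tau/2\le n\le -1,\\
\tau, & n\ge 0.
\end{cases}
\]
\item[(iii)] When $\tau<0$,
\[
\nu_n(K)=\begin{cases}
\tau, & n\le 0,\\
\tau+2n-1, & 1\le n\le -\tau/2,\\
0, & n\ge (1-\tau)/2.
\end{cases}
\]
\end{enumerate}
\end{theorem}

The proof in \cite{Truong} rests on Petkova's theorem \cite[Lemma 7]{Petkova} that the complex of a thin knot splits into a staircase and squares. It then examines the staircase generator by generator, in several ranges of $n$ and according to the parity of $\tau$. Wells \cite[Theorem 4.9]{Wells} recently gave another proof of the splitting, over $\mathbb{Q}$, using Gabriel's theorem on quivers.

We need neither the splitting nor the staircase computation. In a thin complex, the generators of a given degree lie on one antidiagonal of the $(i,j)$-plane, so a bound on $i$ is also a bound on $j$. Cutting a chain along a vertical line, once in degree one and once in degree zero, gives two upper bounds for $\nu_n$. The position of the antidiagonal in degree $-1$ gives the matching lower bound.

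The idea of computing from the diagonal support alone goes back to Rasmussen's perfect knots \cite{Rasmussen} and to Ozsv\'ath and Szab\'o's work on surgeries on alternating knots \cite[Theorem 1.4]{OSalt}. The value of $\nu^+$ for quasi-alternating knots is due to Hom and Wu \cite[Theorem 2]{HomWu}. Our chain-level description of $\nu_n$ is a truncated form of the familiar descriptions of $\nu^+$ and $\nu$; compare \cite{Hom} and \cite[Lemma 7.3]{JZ}.

The same description gives quick proofs of the properties listed above and of Truong's second theorem.

\begin{theorem}[Truong]\label{thm:torus}
If $p>3$, the torus knot $T_{p,p+1}$ satisfies $\nu_{-1}(T_{p,p+1})-\nu_{-2}(T_{p,p+1})=p$.
\end{theorem}

\noindent\textbf{Organization of the paper.} Section \ref{sec:background} states the standard facts that we use. Section \ref{sec:invariants} describes $\nu_n$ in terms of a single chain and deduces its formal properties. Section \ref{sec:computations} proves the two theorems, and Section \ref{sec:further} records two by-products. Theorem \ref{thm:thin} needs only Lemma \ref{lem:witness} and Proposition \ref{prop:mirror} from Section \ref{sec:invariants}.

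\section{A brief background on the knot Floer complex}\label{sec:background}

Let $\F=\Z/2$ and $C=\CFK^\infty(K)$ \cite{OSknots,Rasmussen}. This complex has an $\F$-basis in which each element has a degree $m$ and a position $(i,j)\in\Z^2$. The differential lowers $m$ by one and increases neither $i$ nor $j$. The chain automorphism $U$ permutes the basis with finitely many orbits, lowering $(m,i,j)$ by $(2,1,1)$. The \emph{terms} of a chain are the basis elements occurring in it. We write $C\{X\}$ for the subquotient spanned by the basis elements in a region $X$, and put
\[
A_s=C\{i\le0,\ j\le s\},\qquad B=C\{i\le 0\}.
\]
Everything below depends only on the filtered homotopy type of $C$. We use three facts, valid for every knot in $S^3$.

\begin{enumerate}
\item[(F1)] After cancelling the arrows that preserve both $i$ and $j$, we may assume that the basis elements with $i=0$ form a basis of $\HFKhat(K)$, with $(M,A)=(m,j)$. See \cite[Lemma 4.5]{Rasmussen} and \cite[Section 2]{HW}.
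\item[(F2)] $H_*(C)\cong\F[U,U^{-1}]$, with $1$ in degree zero. Inclusion identifies each of $H_*(C\{i\le0\})$ and $H_*(C\{j\le0\})$ with the submodule $\F[U]$. See \cite[Section 3]{OSknots} or \cite[Section 2]{Hom}.
\item[(F3)] The complex of the mirror $-K$ is the dual $C^*$. It has the dual basis and the transposed differential, and dualizing a basis element negates $(m,i,j)$. See \cite[Section 3.5]{OSknots}.
\end{enumerate}

A \emph{generating cycle} is a degree-zero cycle that is nonzero in $H_0(C)=\F$. By (F2), each of $C\{i\le0\}$ and $C\{j\le0\}$ contains one, but $C\{j\le-1\}=U\cdot C\{j\le0\}$ does not. The long exact sequence for multiplication by $U^n$ on $B$ gives
\begin{equation}\label{eq:quot}
H_*(B/U^nB)\cong\F[U]/U^n\qquad(n\ge1),
\end{equation}
generated by the image of any generating cycle in $B$. In particular, the column $C\{i=0\}=B/UB$ has homology $\F$, in degree zero.

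The invariant $\tau(K)$ is the least $s$ such that $C\{i=0,\ j\le s\}$ contains a cycle generating the homology of this column. It satisfies $\tau(-K)=-\tau(K)$. The invariant $\nu^+(K)$ is the least $s$ such that $H_*(A_s)\to H_*(B)$ is onto, that is, such that $A_s$ contains a generating cycle. See \cite[Section 3]{Hom}.

\section{The invariants $\nu_n(K)$}\label{sec:invariants}

For $n\ge1$, consider the chain maps
\begin{align*}
v^n_s&\colon C\{0\le\max(i,j-s)\le n-1\}\to C\{0\le i\le n-1\},\\
v^{-n}_s&\colon C\{0\le i\le n-1\}\to C\{0\le\min(i,j-s)\le n-1\},
\end{align*}
which fix the basis elements common to source and target and kill the others.

\begin{definition}[\cite{Truong}]
For $n\ge1$, $\nu_n(K)$ is the least $s$ such that $v^n_s$ is onto on homology, and $\nu_{-n}(K)$ is the greatest $s$ such that $v^{-n}_s$ is injective on homology. Also $\nu_0(K)=\tau(K)$.
\end{definition}

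Truong phrases this with the two-handle cobordism maps for large surgeries, restricted to $\ker U^n\subset\CF^+$. The two formulations agree. Indeed, the large surgery formulas \cite[Theorems 4.1 and 4.4]{OSknots} identify the maps on $\CF^+$, $U$-equivariantly, with the projections
\[
C\{\max(i,j-s)\ge0\}\to C\{i\ge0\},\qquad C\{i\ge0\}\to C\{\min(i,j-s)\ge0\},
\]
whose restrictions to $\ker U^n$ are $v_s^{n}$ and $v_s^{-n}$. For $n=1$ we recover the definition of $\nu(K)$.

For $n\ge1$, call a degree-zero chain $x\in C$ an \emph{$(n,s)$-witness} if
\begin{enumerate}
\item[(a)] $x\in A_s=C\{i\le0,\ j\le s\}$;
\item[(b)] $\partial x\in U^nA_s=C\{i\le-n,\ j\le s-n\}$;
\item[(c)] the sum of the terms of $x$ with $i=0$ represents the generator of $H_*(C\{i=0\})$.
\end{enumerate}
By \eqref{eq:quot}, the witnesses with $\partial x=0$ are exactly the generating cycles in $A_s$.

\begin{lemma}\label{lem:witness}
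For $n\ge1$, $\nu_n(K)$ is the least $s$ for which an $(n,s)$-witness exists.
\end{lemma}
\begin{proof}
Multiplication by $U^{n-1}$ identifies $v^n_s$ with the map $A_s/U^nA_s\to B/U^nB$ induced by inclusion. By \eqref{eq:quot}, this $U$-linear map is onto on homology exactly when it is nonzero on $H_0$. Conditions (a) and (b) say that $x$ represents a cycle of the source. Since $H_0(B/U^nB)\to H_0(B/UB)$ is an isomorphism, (c) says that the image of its class is nonzero.
\end{proof}

\begin{proposition}[Mirroring]\label{prop:mirror}
For all $n\in\Z$, we have $\nu_{-n}(K)=-\nu_n(-K)$.
\end{proposition}
\begin{proof}
We may assume $n\ge1$. By (F3), the transpose of $v^{-n}_s$ is the natural map
\[
C^*\{1-n\le\max(i,j+s)\le0\}\to C^*\{1-n\le i\le0\}.
\]
Up to the shift $U^{n-1}$, this is the map $v^n_{-s}$ for $-K$. Over a field, a chain map is injective on homology exactly when its transpose is onto on homology.
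\end{proof}

\begin{proposition}[Formal properties]\label{prop:formal}
The $\nu_n(K)$ are concordance invariants, are nondecreasing in $n$, and satisfy $|\nu_n(K)|\le g_4(K)$. For $n\gg0$, $\nu_n(K)=\nu^+(K)$ and $\nu_{-n}(K)=-\nu^+(-K)$.
\end{proposition}
\begin{proof}
Conditions (a) and (c) force $s\ge\tau(K)$. Condition (b) becomes stronger as $n$ grows, and it always holds for a cycle. Hence
\[
\tau(K)\le\nu_1(K)\le\nu_2(K)\le\dots\le\nu^+(K).
\]
The degree $-1$ part of $C$ is finite-dimensional, so for $n\gg0$ condition (b) forces $\partial x=0$, and then $\nu_n(K)=\nu^+(K)$. Mirroring gives the corresponding statements for negative indices. The genus bound now follows from $\nu^+\le g_4$ \cite{HomWu}, applied to $K$ and $-K$.

The complexes of concordant knots become filtered homotopy equivalent after adding acyclic summands \cite[Theorem 1]{Hom}. So there are filtered, graded, $U$-linear quasi-isomorphisms between them in both directions. By (F2), such a map is an isomorphism on $H_*(B)$, and hence on $H_*(B/UB)$. It therefore cannot increase $\tau$, and it sends $(n,s)$-witnesses to $(n,s)$-witnesses. This proves concordance invariance for $n\ge0$, and mirroring does the rest.
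\end{proof}

\section{Computations}\label{sec:computations}

We begin with thin knots.

\begin{proof}[Proof of Theorem \ref{thm:thin}]
The quantity $i+j-m$ is unchanged by $U$, and by (F1) it equals $A-M$ when $i=0$. It therefore takes a single value on the basis. This value is the height $j$ of every degree-zero basis element in the column $i=0$, so it is $\tau$. Thus every basis element satisfies
\begin{equation}\label{eq:diag}
i+j=m+\tau.
\end{equation}
The case $n=0$ is the definition. The mirror $-K$ is thin by (F3), so Proposition \ref{prop:mirror} reduces $n<0$ to $n>0$. Fix $n\ge1$, and choose generating cycles $z\in C\{i\le0\}$ and $z'\in C\{j\le0\}$.

\medskip
\noindent\textbf{Step 1: $\nu_n(K)\le\max(\tau,0)$.}
Choose $y$ of degree one with $\partial y=z+z'$. Write $y=y_1+y_2$, where $y_1$ consists of the terms with $i\le0$. The terms of $y_2$ have $i\ge1$, so they have $j\le\tau$ by \eqref{eq:diag}. The generating cycle
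\[
z+\partial y_1=z'+\partial y_2
\]
lies in $C\{i\le0\}$ by its left side and in $C\{j\le\max(\tau,0)\}$ by its right side. It is therefore an $(n,\max(\tau,0))$-witness.

\medskip
\noindent\textbf{Step 2: $\nu_n(K)\le\tau+2n-1$.}
Let $x$ be the sum of the terms of $z$ with $i>-n$. By \eqref{eq:diag}, these terms have $j\le\tau+n-1$, and hence so do the terms of $\partial x$. Also $\partial x=\partial(z-x)$ lies in $C\{i\le-n\}$. Since $x$ and $z$ agree in the column $i=0$, the chain $x$ is an $(n,\tau+2n-1)$-witness.

\medskip
\noindent\textbf{Step 3: $\nu_n(K)\ge\tau$ and $\nu_n(K)\ge\min(0,\tau+2n-1)$.}
Let $x$ be an $(n,s)$-witness. By (c) it has a term with $i=0$, so $s\ge\tau$ by (a) and \eqref{eq:diag}. If $\partial x=0$, then $x$ is a generating cycle in $C\{j\le s\}$, so $s\ge0$. Otherwise, (b) and \eqref{eq:diag}, applied to any term of $\partial x$, give $\tau-1\le s-2n$.

\medskip
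Together these bounds give $\nu_n(K)=\tau$ when $\tau\ge0$, and $\nu_n(K)=\min(0,\tau+2n-1)$ when $\tau<0$. These are the asserted values for $n\ge1$.
\end{proof}

We turn to torus knots. Say that $C$ is a \emph{staircase} if it is freely generated over $\F[U,U^{-1}]$ by
\begin{itemize}
\item degree-zero cycles $a_0,\dots,a_r$ at positions $(\alpha_l,\beta_l)$, where $0=\alpha_0<\dots<\alpha_r$ and $\beta_0>\dots>\beta_r=0$;
\item degree-one elements $b_1,\dots,b_r$ at positions $(\alpha_l,\beta_{l-1})$, with $\partial b_l=a_{l-1}+a_l$.
\end{itemize}
The complex of every L-space knot has this form \cite{OSlens}, \cite[Section 7]{HM}.

\begin{proposition}\label{prop:stair}
If $\CFK^\infty(K)$ is a staircase, then $\nu_n(K)=\beta_0$ for $n\ge0$. For $n\ge1$,
\[
\nu_{-n}(K)=\max(0,\beta_k-n),\qquad\text{where } k=\max\{l:\alpha_l<n\}.
\]
\end{proposition}
\begin{proof}
The only degree-zero basis element of $B$ is the cycle $a_0$, which gives the first claim.

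In $C^*$, the only degree-zero basis element with $i=0$ is $a_0^*$, so every $(n,s)$-witness $x$ for $-K$ contains it. If $x$ contains every $a_l^*$, then $s\ge0$. Otherwise $x$ contains $a_l^*$ but not $a_{l+1}^*$ for some $l<r$. Then $\partial x$ contains $b_{l+1}^*$, at position $(-\alpha_{l+1},-\beta_l)$. Condition (b) gives $l\ge k$ and $s\ge n-\beta_l\ge n-\beta_k$.

Conversely, the cycle $a_0^*+\dots+a_r^*$ is an $(n,0)$-witness. If $n-\beta_k<0$, then $k<r$, and $a_0^*+\dots+a_k^*$ has boundary $b_{k+1}^*$ and is an $(n,n-\beta_k)$-witness. So $\nu_n(-K)=\min(0,n-\beta_k)$, and Proposition \ref{prop:mirror} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
The staircase of $T_{p,p+1}$ has alternating horizontal and vertical steps $1,\,p-1,\,2,\,p-2,\dots,p-1,\,1$; see \cite{Allen}. Thus $\beta_0=\tau=p(p-1)/2$, $(\alpha_1,\beta_1)=(1,\tau-p+1)$, and $\alpha_2=3$. For $p>3$ we have $\tau-p-1>0$, so Proposition \ref{prop:stair} gives $\nu_{-1}=\tau-1$ and $\nu_{-2}=\tau-p-1$.
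\end{proof}

\section{Further remarks}\label{sec:further}

The proof of Theorem \ref{thm:thin} says something about every knot. Let $f_n(t)$ be the median of $0$, $t$ and $t+2n-\sgn(n)$, so that the theorem reads $\nu_n(K)=f_n(\tau)$.

\begin{proposition}
If $\delta_-\le A-M\le\delta_+$ on $\HFKhat(K)$, with $\delta_\pm\in\Z$, then $f_n(\delta_-)\le\nu_n(K)\le f_n(\delta_+)$ for all $n$.
\end{proposition}
\begin{proof}
In place of \eqref{eq:diag} we have $m+\delta_-\le i+j\le m+\delta_+$, which settles $n=0$. For $n\ge1$, Steps 1 and 2 use only the upper bound on $i+j$, so they hold with $\delta_+$ in place of $\tau$. Step 3 uses only the lower bound, so it holds with $\delta_-$. For $n<0$, apply Proposition \ref{prop:mirror} and the identity $f_{-n}(-t)=-f_n(t)$.
\end{proof}

Witnesses also answer the two questions on connected sums in Section 5 of the arXiv version of \cite{Truong}. For $\nu^+$, the corresponding inequality is due to Bodn\'ar, Celoria and Golla \cite{BCG}.

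\begin{proposition}
For $n\ge1$, $\nu_n$ is subadditive and $\nu_{-n}$ is superadditive under connected sum.
\end{proposition}
\begin{proof}
The complex of $K\#K'$ is the tensor product of those of $K$ and $K'$ over $\F[U,U^{-1}]$ \cite[Theorem 7.1]{OSknots}. If $x$ is an $(n,s)$-witness for $K$ and $x'$ is an $(n,s')$-witness for $K'$, then $x\otimes x'$ is an $(n,s+s')$-witness. Indeed, (a) holds because positions add, (b) follows from the Leibniz rule, and (c) follows from the K\"unneth formula for the columns $i=0$. Mirroring gives the second claim.
\end{proof}

\end{document}
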